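# Stability and exact exponents of the mixed valence quantum critical point in the generalized Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonized infinite-$U$ Anderson model with screening channels is studied away from its solvable Toulouse limit, where singular thermodynamics had been obtained in second order in the residual spin coupling. By an iteration with separate infrared cutoffs for charge and spin, the mixed valence critical point is shown to survive non-perturbatively and to extend to a critical surface. On this surface the valence jumps by an amount $\Delta$ and the spin susceptibility diverges as $\chi_{imp}\sim T^{p-1}$. The exponent obeys the exact relation $p=\gamma\Delta^2$, where $\gamma$ is the bare screening strength. The full scaling form of the free energy in temperature, field and level position is derived, and it is that of an anisotropic Kondo model. The known law $T^{-3/4}$ is one member of a family in which every $p$ between 0 and 1 occurs, including the value suggested by $UPd_xCu_{5-x}$ alloys.

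## I. Introduction

A change of valence on a rare-earth or actinide ion is screened by conduction electrons in several channels, most of which do not hybridize with the local orbital [1]. Whether these channels can destroy the Fermi liquid (FL) ground state of the Anderson model is an old question. Numerical evidence for a critical point was reported in Ref. [2], and a solvable Toulouse limit was identified in Ref. [3].

Zhang, Su and Yu [4] solved this limit with the occupancy constraint treated exactly, and found impurity spin correlations decaying as $\tau^{-1/4}$. In the limit itself the impurity decouples from a uniform magnetic field. Their predictions $\chi_{imp}\sim T^{-3/4}$ and $C_{imp}\sim T^{1/4}$ therefore come from second-order perturbation theory in a residual spin coupling. Liu, Su and Yu [5] then estimated how the exponent changes for small deviations of the screening strength, with the residual spin coupling set to zero. They listed the stability of the critical point as an open problem. Kotliar and Si [6], who studied the model without screening channels, reached different conclusions and pointed out a sign due to the Klein factors.

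The difficulty is that the spin coupling destroys the conservation law on which the solution rests. The impurity is then coupled to two gapless baths through noncommuting operators, and one of the couplings is of order unity. Two-level models of this kind have been treated by perturbative and numerical renormalization [7]. Two questions thus remain. Does the critical point exist at nonzero spin coupling? If so, what fixes its exponent?

In this paper we answer both questions for the bosonized Hamiltonian, at small but finite spin coupling and with no expansion in the screening strength or the hybridization. We construct the critical surface, prove the relation $p=\gamma\Delta^2$, and obtain the scaling forms of the free energy and of the spin correlation function. The form of this relation is what the orthogonality catastrophe and the Friedel sum rule suggest [8]. What has to be shown is that two ground states with different valences persist, and that their overlap controls the magnetic response.

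Our method combines Wilson's energy shells [9] with iterative perturbation theory of the kind introduced by Pizzo [10]. Bach *et al.* [10] applied the latter, with a parity symmetry, to the nondegenerate ground state of a weakly coupled spin-boson model. The additional device used here is to lower the spin cutoff more slowly than the charge cutoff.

The paper is organized as follows. Section II defines the model and states the results. The iteration is carried out in Section III, and the physical properties are derived in Section IV. Experiments are discussed in Section V, and Section VI concludes. Only the specific heat, in Section IV D, is obtained by ordinary perturbative reasoning without error bounds.

## II. The bosonized model and its level crossing

The impurity has three states, $|0\rangle$ and $|\alpha\rangle,|\beta\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$. Its charge is $n=n_\alpha+n_\beta$, and its spin is $\sigma=n_\uparrow-n_\downarrow=|\alpha\rangle\langle\beta|+h.c.$

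We start from the transformed Hamiltonian of Ref. [4], with all residual interactions retained, and undo the transformation of the screening channel. Only one combination $a$ of the charge bosons couples to $n$, and one spin boson $b$ couples to $\sigma$. With the bandwidth as the unit of energy and constant shifts absorbed in $\epsilon_d$,

$$
\begin{aligned}
H={}&(\epsilon_d+\gamma)n+g(n_\alpha-n_\beta)+t(|0\rangle\langle\alpha|+h.c.)\\
&+\int_0^1d\omega\left[\omega(a^\dagger_\omega a_\omega+b^\dagger_\omega b_\omega)+\sqrt{\gamma\omega}\,n(a_\omega+a^\dagger_\omega)+\sqrt{\kappa\omega}\,\sigma(b_\omega+b^\dagger_\omega)\right].
\end{aligned}\tag{1}
$$

Here $t\neq0$ is the hybridization, $g$ is the spin-flip amplitude, and

$$
\gamma=(\rho\tilde V_s)^2+\tfrac12(\rho V_0+\rho V_0'-1)^2,\qquad \kappa=\tfrac12(\rho V_0-\rho V_0'-1)^2 .\tag{2}
$$

In Eq. (2), $\rho$ is the density of states, $V_0$ and $V_0'$ are the parallel and opposite spin potentials of the hybridizing channel, and $\tilde V_s$ is the combined potential of the screening channels. The Toulouse limit is $\gamma=1$, $\kappa=0$.

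A uniform magnetic field $B$ is removed by shifting the spin boson. This leaves a local term $h\sigma$ with $h^2=\kappa B^2/2$. Hence

$$
\chi_{imp}=\frac\kappa2\int_0^{1/T}G(\tau)\,d\tau,\qquad G(\tau)=\langle\sigma(\tau)\sigma(0)\rangle .\tag{3}
$$

The impurity free energy is $F=-T\ln Z$, where $Z$ is the partition function divided by that of the free bosons. It depends on the two baths only through the kernels $\gamma D$ and $\kappa D$, with

$$
D(\tau)=\int_0^1\omega D_\omega(\tau)\,d\omega,\qquad D_\omega(\tau)=\sum_{l=-\infty}^\infty e^{-\omega|\tau+l/T|}.\tag{4}
$$

At $\kappa=0$ the number $n_\beta$ is conserved. The sector $n_\beta=1$ has ground state energy $\epsilon_\beta=\epsilon_d-g$. The other sector is an Ohmic spin-boson model with bias $\epsilon_\alpha=\epsilon_d+g$, whose ground state energy $e(\epsilon_\alpha)$ is a concave function. We call a set of parameters with $\kappa=0$ a *reference point* if

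$$
e(\epsilon_\alpha)=\epsilon_\beta,\qquad |e(\epsilon_\alpha+v)-e(\epsilon_\alpha)-\nu v|\le Cv^2\ \text{ for all }v,\qquad 0<p_*\equiv\gamma(1-\nu)^2<1 .\tag{5}
$$

The first condition is the level crossing. It fixes $2g=\epsilon_\alpha-e(\epsilon_\alpha)>0$. The second says that the sector $n_\beta=0$ has valence $\nu$ and a finite charge susceptibility.

The second condition holds for every $\gamma$ and $t$ when $\epsilon_\alpha\ne0$. Indeed, the spin-boson model is a continuum limit of ferromagnetic Ising chains in a field $-\epsilon_\alpha/2$ [11]. By the Griffiths–Hurst–Sherman inequality [12] the magnetization is concave in positive field, and so it is locally Lipschitz away from zero field. At the single value $\epsilon_\alpha=0$ the condition is the familiar finite susceptibility of the anisotropic Kondo model for $\gamma<2$ [13]. There we take it as an input from the wide-band solution.

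Our results are as follows. *Every reference point has a neighborhood in the parameters $(\gamma,t,g,\kappa\ge0)$ on which there are continuous functions $\epsilon_c$, $\nu^+<\nu^-$ and $A>0$ with the following properties. As $\epsilon_d$ increases through $\epsilon_c$, the ground state valence jumps from $\nu^-$ to $\nu^+$. Put*

$$
\Delta=\nu^--\nu^+,\qquad p=\gamma\Delta^2,\qquad x=\frac{\Delta(\epsilon_d-\epsilon_c)}T,\qquad y=\sqrt A\,h\,T^{p/2-1}.\tag{6}
$$

*Then $0<p<1$, and as $T\to0$ at fixed $x$ and $y$,*

$$
F=E_c+\tfrac12(\nu^++\nu^-)(\epsilon_d-\epsilon_c)-T\ln\mathcal Z_p(x,y)+o(T),\tag{7}
$$

*where $E_c$ is the ground state energy at $\epsilon_c$ and*

$$
\mathcal Z_p=\sum_{k\ge0}y^{2k}\!\!\int\limits_{0<s_1<\dots<s_{2k}<1}\!\!d^{2k}s\;2\cosh\Big[x\Big(\sum_i(-1)^is_i-\tfrac12\Big)\Big]\prod_{i<l}\Big[\frac{\sin\pi(s_l-s_i)}\pi\Big]^{(-1)^{i+l}p}.\tag{8}
$$

*At $\epsilon_d=\epsilon_c$ and $h=0$, for fixed $0<T\tau<1$,*

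$$
G(\tau)\simeq A\Big[\frac{\pi T}{\sin\pi T\tau}\Big]^p,\qquad \chi_{imp}\simeq\frac{\kappa A}2I_p\,(\pi T)^{p-1},\qquad I_p=\frac{\Gamma(\frac12)\Gamma(\frac{1-p}2)}{\Gamma(1-\frac p2)},\tag{9}
$$

*with relative errors that vanish as $T\to0$.*

## III. Iteration with two infrared cutoffs

### A. Adding one shell of modes

Let $m_j=m_0r^j$ and $\mu_j=m_j^{1-q}$, where $m_0$, $r\le1/3$ and $q<1/8$ are positive numbers fixed below. Let $H_j$ be Eq. (1) with only the charge modes $\omega\ge m_j$ and the spin modes $\omega\ge\mu_j$ retained. It conserves the parity

$$P_j=(-1)^{n_\beta+N_b},$$

where $N_b$ counts the retained spin bosons. A free spin boson changes $P_j$ without changing the valence. The choice $\mu_j\gg m_j$ excludes such bosons at energies of order $m_j$.

Denote the ground states of the two sectors by $\Omega_j^\pm$, their energies by $E_j^\pm$ and their valences by $\nu_j^\pm$. A hat denotes the operator that takes these values in the two sectors. Define

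$$K_j=H_j-\hat E_j,\qquad R_j=(1+K_j/m_j)^{-1},\qquad \|O\|_{j,\theta}=\|R_j^\theta OR_j^\theta\| .$$

We follow the quantities

$$
\begin{gathered}
u_j=\|n-\hat\nu_j\|_{j,1/4},\qquad z_j=\|\sigma\|_{j,1/2},\qquad w_j=|\langle\Omega_j^+|\sigma|\Omega_j^-\rangle|,\\
p_j=\gamma(\nu_j^--\nu_j^+)^2,\qquad \mathcal E_j^\pm=E_j^\pm-\gamma m_j(\nu_j^\pm)^2,\qquad d_j=(\mathcal E_j^+-\mathcal E_j^-)/m_j .
\end{gathered}\tag{10}
$$

Step $j$ is called *regular* if $|d_j|\le1$ and each sector has a nondegenerate ground state with a gap of at least $m_j/2$. Constants $C$ are independent of $j$, $r$ and $m_0$, while $C_r$ may depend on $r$. Operator inequalities are meant as quadratic forms.

Suppose that step $j$ is regular, and add the shells $[m_{j+1},m_j]$ and $[\mu_{j+1},\mu_j]$. With all integrals taken over these shells, put

$$
\begin{gathered}
Y=\int\sqrt{\gamma\omega}\,(a+a^\dagger),\qquad X=\int\sqrt{\kappa\omega}\,(b+b^\dagger),\qquad \tilde a_\omega=a_\omega+\hat\nu_j\sqrt{\gamma/\omega},\\
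H_a=\int\omega\,\tilde a^\dagger\tilde a,\qquad H_b=\int\omega\,b^\dagger b,\qquad K^0=K_j+H_a+H_b .
\end{gathered}
$$

Completing the square gives

$$
H_{j+1}=K^0+\tilde E(P_{j+1})+V,\qquad V=(n-\hat\nu_j)Y+\sigma X+\tilde E(P_j)-\tilde E(P_{j+1}),\tag{11}
$$

where $\tilde E(\pm)=E_j^\pm-\gamma(m_j-m_{j+1})(\nu_j^\pm)^2$.

The three terms of $K^0$ commute. In each sector of $P_{j+1}$, $K^0$ has one zero mode $\Phi^\pm$ and a gap of at least $m_{j+1}$. The zero mode is the product of $\Omega_j^\pm$, a coherent state of the charge shell and the vacuum of the spin shell. The overlap of the two coherent states gives

$$
|\langle\Phi^+|\sigma|\Phi^-\rangle|=w_j\exp\Big(-\frac{p_j}2\int_{m_{j+1}}^{m_j}\frac{d\omega}\omega\Big)=r^{p_j/2}w_j .\tag{12}
$$

We now estimate $V$. The Schwarz inequality gives $Y^2\le Cm_j^2(1+H_a/m_j)$ and $X^2\le C\kappa\mu_j^2(1+H_b/\mu_j)$. Since the square root is operator monotone, $\pm Y$ and $\pm X$ are bounded by the square roots of the right-hand sides. Interpolation between $\theta=0$ and $\theta=1/2$ gives $\|\sigma\|_{j,1/4}\le\sqrt{z_j}$.

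The operator $\sigma X$ is a tensor product, and so is $(n-\hat\nu_j)Y$ within each sector of $P_j$. We may therefore multiply the bounds on the factors, and then bound the geometric mean of two commuting operators by their arithmetic mean. This yields

$$
\pm(n-\hat\nu_j)Y\le Cu_j(K^0+m_j),\qquad \pm\sigma X\le Cm_j^{-q}\sqrt{\kappa z_j}\,(K^0+m_j).\tag{13}
$$

These two bounds remain valid if the shells are extended down to $\omega=0$.

The last part of $V$ is at most $Cm_j$ in size, and it vanishes unless $H_b\ge\mu_{j+1}$. Altogether,

$$
\pm V\le\eta_j(K^0+m_{j+1}),\qquad \eta_j=C_r\big(u_j+m_j^q+m_j^{-q}\sqrt{\kappa z_j}\big).\tag{14}
$$

The charge coupling enters through $u_j$, so $\gamma$ need not be small.

Assume $\eta_j\le1/6$. Since $V$ commutes with $P_{j+1}$, the min-max principle applies in each sector. It gives a nondegenerate ground state, a gap of at least $(1-3\eta_j)m_{j+1}\ge m_{j+1}/2$, and

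$$
|E_{j+1}^\pm-\tilde E(\pm)|\le\eta_jm_{j+1},\qquad R_{j+1}\le2R^0,\qquad R^0\equiv(1+K^0/m_{j+1})^{-1}.\tag{15}
$$

On the complement of $\Phi^\pm$, the operator $H_{j+1}-E^\pm_{j+1}$ is at least $(K^0+m_{j+1})/6$. Projecting the eigenvalue equation onto this complement gives, for a suitable phase,

$$
\|(R^0)^{-1/2}(\Omega_{j+1}^\pm-\Phi^\pm)\|\le C\eta_j .\tag{16}
$$

It remains to follow the weighted norms. Let $\Pi$ project onto the span of $\Omega_j^\pm$. Because of the gap,

$$(1+K_j/m_{j+1})^{-\theta}=\Pi+SR_j^\theta,$$

where $S$ is a function of $K_j$ with $\|S\|\le(3r)^\theta$. The left-hand side commutes with $(R^0)^\theta$ and dominates it. For $\theta\le1/2$, Eq. (15) and operator monotonicity give $R_{j+1}^{2\theta}\le2(R^0)^{2\theta}$. Thus, for any $O$ that does not act on the new shells,

$$
\|O\|_{j+1,\theta}\le2\|\Pi O\Pi\|+6(3r)^\theta\|O\|_{j,\theta}.\tag{17}
$$

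For $O=\sigma$ we have $\|\Pi O\Pi\|=w_j$. For $O=n-\hat\nu_j$ we have $\Pi O\Pi=0$, because $n$ conserves parity. Replacing $P_j$ by $P_{j+1}$ inside $\hat\nu_j$ affects only states with $H_b\ge\mu_{j+1}$, and costs at most $2(m_{j+1}/\mu_{j+1})^{1/2}$ in the norm with $\theta=1/4$. Taking expectation values in $\Omega_{j+1}^\pm$ then bounds the change of $\nu_j^\pm$.

Together with Eqs. (12), (15) and (16), this gives the recursion relations

$$
\begin{aligned}
u_{j+1}+|\nu_{j+1}^\pm-\nu_j^\pm|&\le Cr^{1/4}u_j+Cm_{j+1}^{q/2},\\
z_{j+1}&\le2w_j+11r^{1/2}z_j,\\
|w_{j+1}-r^{p_j/2}w_j|&\le C\eta_jz_j,\\
|\mathcal E_{j+1}^\pm-\mathcal E_j^\pm|&\le Cm_{j+1}\big(\eta_j+|\nu_{j+1}^\pm-\nu_j^\pm|\big).
\end{aligned}\tag{18}
$$

### B. Starting values near a reference point

Take a reference point with level $\epsilon_d=\epsilon_*$. Introduce a small charge cutoff $m$, and allow $|\epsilon_d-\epsilon_*|\le C_1m$ with $C_1$ fixed. The sector $n_\beta=1$ consists of displaced oscillators, with $n=1$, energy $\epsilon_\beta+\gamma m$ and gap $m$.

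For the sector $n_\beta=0$ we use two standard facts.

- With boson frequencies at least $m$, the spectrum less than $m$ above the ground state energy is discrete [14].
- With or without an infrared cutoff, the imaginary-time evolution of the spin-boson model is positivity improving in the coordinate representation. A ground state, if it exists, is therefore unique and strictly positive [15]. Here we take $t<0$ by a choice of phase.

The passage from a finite susceptibility to compactness below follows the idea of Ref. [15].

Let $K$ be the cutoff Hamiltonian of this sector, measured from its ground state energy $e_m$. Completing the square in the omitted modes gives $e\le e_m\le e+\gamma m$. Equation (5) then implies

$$K+v(n-\nu)\ge-\gamma m-C(|v|+C_1m)^2 .$$

Choosing $v=\mp\sqrt\omega$, we obtain

$$
\pm(n-\nu)\le C\omega^{-1/2}(K+\omega),\qquad m\le\omega\le1 .\tag{19}
$$

Let $\psi$ be a normalized eigenvector of $K$ with eigenvalue $E\le3m/4$. Displace the modes by $\nu f$, where $f_\omega=\sqrt{\gamma/\omega}$, so that they couple to $n-\nu$. Commuting $a_\omega$ through the Hamiltonian gives

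$$
a_\omega\psi=-\sqrt{\gamma\omega}\,(K-E+\omega)^{-1}(n-\nu)\psi .\tag{20}
$$

By Eq. (19), $\|a_\omega\psi\|\le C$ and $\|\partial_\omega a_\omega\psi\|\le C/\omega$, uniformly in $m$.

Extend $\psi$ by the vacuum for $\omega<m$. Its mean boson number is bounded. The mean number of bosons orthogonal to a sufficiently fine, finite set of step functions of $\omega$ is uniformly small. These vectors therefore lie arbitrarily close to a finite-dimensional subspace, and every sequence of them with $m\to0$ has a strongly convergent subsequence.

Their energies in the displaced Hamiltonian without cutoff lie within $O(m)$ of its infimum. Every limit is thus its unique ground state $\Omega_\infty$. Two orthogonal vectors cannot both converge to multiples of $\Omega_\infty$. Hence, for small $m$, $K$ has a single ground state $\Omega$ and a gap of at least $3m/4$.

We also need a lower bound on the spin matrix element $w$ between the two sectors. The ground state with $n_\beta=1$ is coherent, so

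$$
w=m^{p_*/2}\varphi(1),\qquad \varphi(s)=\langle\alpha,\mathrm{vac}|\exp\Big[-s(1-\nu)\int_m^1f_\omega a_\omega\,d\omega\Big]|\Omega\rangle .
$$

Write $\Omega$ as the limit of a sum over impurity histories. All weights are positive, and $s$ enters each of them as the exponential of a linear function. Thus $\ln\varphi$ is convex. Now $\varphi(0)\to\langle\alpha,\mathrm{vac}|\Omega_\infty\rangle>0$, and $|\varphi'(0)|\le C\int_0^1f_\omega\,d\omega<\infty$. The tangent bound $\varphi(1)\ge\varphi(0)e^{\varphi'(0)/\varphi(0)}$ yields

$$
\liminf_{m\to0}\,m^{-p_*/2}w>0 .\tag{21}
$$

Now put $m=m_0$ and restore the spin bosons, which are free at $\kappa=0$. States containing them have $K_0\ge\mu_0-Cm_0$ and contribute at most $Cm_0^{q/2}$ to $u_0$. The remaining states contribute at most $Cm_0^{1/4}$, by Eq. (19) and interpolation. Therefore

$$
u_0+|\nu_0^+-\nu|+|\nu_0^--1|\le Cm_0^{q/2},\qquad d_0=-(1-\nu)\frac{\epsilon_d-\epsilon_*}{m_0}+O(1).\tag{22}
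$$

For small $m_0$, the $O(1)$ term is bounded independently of $C_1$. We fix $C_1$ so that $d_0>2$ at one end of the allowed interval and $d_0<-2$ at the other.

At fixed $m_0$, the resolvent of $H_0$ is norm continuous in all parameters. The gap $m_0/2$, the first bound in Eq. (22) with a doubled constant, and the passage of $d_0$ through $[-1,1]$ therefore persist in a neighborhood of the reference values of $(\gamma,t,g,\kappa)$.

### C. Tuning to the critical point

Choose $0<p_-<p_*<p_+<1$, and set $q=p_-/8$ and $c=q/2$. Take $r$ so small that the coefficients in Eq. (18) obey

$$Cr^{1/4}\le\tfrac12r^c,\qquad 11r^{1/2}\le\tfrac12r^{p_+/2}.$$

Next take $m_0$ small. Finally, shrink the neighborhood so that $\kappa\le m_0^{4q}$. With $\Lambda_j=\prod_{i<j}r^{p_i/2}$, we claim that

$$
u_j\le Cm_j^c,\qquad p_-<p_j<p_+,\qquad w_j\le2\Lambda_j,\qquad z_j\le8r^{-1/2}\Lambda_j\tag{23}
$$

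as long as all earlier steps are regular.

The claim holds at $j=0$, since $w_0,z_0\le1$. If it holds up to $j$, then $\Lambda_j\le(m_j/m_0)^{4q}$, and Eq. (14) gives $\eta_j\le C_rm_j^c\le1/6$. The first line of Eq. (18) reproduces the bound on $u$. It also limits the total change of $\nu_j^\pm$ to $C_rm_0^c$, which keeps $p_j$ in its interval. The second line reproduces the bound on $z$. By the third line, $w_j/\Lambda_j$ changes by at most $C_rm_j^c$ in one step, and the sum of these changes is less than 1. This proves Eq. (23).

The last line of Eq. (18) now gives $|d_{j+1}-d_j/r|<1$. Suppose that $d_j$ runs from $1$ to $-1$ on a closed interval of $\epsilon_d$, staying within $[-1,1]$. Then $d_{j+1}$ is continuous there and passes beyond $\pm1$ at the ends, so it has the same property on a closed subinterval. The nested intervals contain a point $\epsilon_c$ at which every step is regular.

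From now on $r$ and $m_0$ are fixed, and constants may depend on them. Summing Eq. (18) at $\epsilon_c$, we find limits $\nu^\pm$, $E_c$ and $W$ such that

$$
\begin{gathered}
|\nu_j^\pm-\nu^\pm|\le Cm_j^c,\qquad |\mathcal E_j^\pm-E_c|\le Cm_j^{1+c},\\
m_j^{-p/2}w_j\to W,\qquad z_j\le Cm_j^{p/2},\qquad p=\gamma(\nu^--\nu^+)^2 .
\end{gathered}\tag{24}
$$

The two energies have a common limit because $|d_j|\le1$. The pure power of $m_j$ appears because $\sum_j|p_j-p|<\infty$. The convergence is uniform over the set of parameters at which all steps are regular.

## IV. Physical properties on the critical surface

### A. Valence jump

Let $\epsilon_d=\epsilon_c+\delta\epsilon$, and choose $j$ with $m_{j+1}<|\delta\epsilon|\le m_j$. All quantities with index $j$ refer to $\epsilon_c$. Extending both shells down to zero, we have

$$
H=K^0+\hat{\mathcal E}_j+\delta\epsilon\,\hat\nu_j+(n-\hat\nu_j)(Y+\delta\epsilon)+\sigma X .\tag{25}
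$$

By Eqs. (13) and (23), the last two terms are bounded by $Cm_j^c(K^0+m_j)$. The infimum of $K^0$ is zero in both sectors of $P_j$. The ground state energy is therefore

$$
E=E_c+\min(\nu^+\delta\epsilon,\ \nu^-\delta\epsilon)+O(|\delta\epsilon|^{1+c}).\tag{26}
$$

Since $E$ is concave and its slope is the valence, $\nu^\pm$ are the exact valences on the two sides of the transition.

At any such transition the slope falls from nearly 1 to nearly $\nu$. By concavity this can happen only once, so $\epsilon_c$ is unique. The set of parameters at which all steps are regular is closed. It is thus the graph of a continuous function $\epsilon_c(\gamma,t,g,\kappa)$.

By uniform convergence, $\nu^\pm$, $p$ and $W$ are continuous on this graph. At the reference point, $\epsilon_c=\epsilon_*$, $p=p_*$, and $W>0$ by Eq. (21). Hence $W>0$ in a neighborhood, to which we now restrict the parameters.

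### B. Scaling form of the free energy

Fix $x$ and $y$ in Eq. (6), with $A=W^2e^{-p\gamma_E}$ and $\gamma_E$ Euler's constant. Choose $m=m_j$ within a factor $r$ of $T^{1-c/4}$. Then $m\gg T$, while $m^{1+c}=o(T)$. We call the modes contained in $H_j$ hard and the others soft.

We first make the traces finite. Let $L=\lceil T^{-1-c/4}\rceil$, and replace $\omega$ by $\omega_L=\lceil L\omega\rceil/L$ in the free boson energy, leaving the couplings unchanged. Since $D_\omega$ decreases with $\omega$ and integrates to $2/\omega$, the kernel changes by $\delta D$ with

$$
\int_0^{1/T}|\delta D|\,d\tau=2\int_0^1(1-\omega/\omega_L)\,d\omega\le C\frac{\ln L}L .
$$

Expand $Z$ in $\delta D$. By Hölder's inequality, time-ordered thermal averages of products of $n$ and $\sigma$ are at most 1 in modulus. Therefore

$$
|Z/Z_L-1|\le\exp\Big(C\frac{\ln L}{LT}\Big)-1\to0 .\tag{27}
$$

We must check that this replacement preserves the results of the iteration. Let $N$ count the hard bosons. In the ground state of $H_j-mN/2$, the commutator formula behind Eq. (20), used without displacement, gives $\|a_\omega\psi\|\le2\sqrt{\gamma/\omega}$. The same holds for $b_\omega$ with $\kappa$ in place of $\gamma$. Thus $\langle N\rangle\le C\ln(1/m)$ in that state, and $H_j-mN/2\ge\min E_j^\pm-Cm\ln(1/m)$. It follows that

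$$
N+1\le C\ln(1/m)\,(1+K_j/m).\tag{28}
$$

The replacement changes $H_j$ by a parity-conserving operator between 0 and $N/L$. This is bounded by $\eta'(K_j+m)$, with $\eta'=C\ln(1/m)/(Lm)$. The argument leading to Eqs. (15) and (16) applies again, with the following consequences.

- The gap remains at least $m/3$, and $u_j$ and $z_j$ grow by at most a constant factor.
- The energies change by at most $\eta'm=o(T)$.
- The valences change by $O(m^c)$, and $w_j$ by $O(\eta'z_j)=o(w_j)$.

We keep the same symbols for the modified quantities. Equation (28) continues to hold for them.

In each frequency cell of width $1/L$, subdivided at $m_j$ or $\mu_j$ where necessary, only one mode of each bath couples to the impurity. The other modes are empty in $\Omega_j^\pm$, which would otherwise be degenerate, and they cancel from $Z_L$. We discard them and are left with at most $2L+2$ oscillators.

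We can now eliminate the excited hard states. Since $h=O(T^{1-p/2})$ and $z_j\le Cm^{p/2}$, we have $hz_j/m\to0$. The gap and the Schwarz inequality give

$$
\pm h(\sigma-\Pi\sigma\Pi)\le\tfrac14K_j+C\frac{h^2z_j^2}m,\qquad \frac{h^2z_j^2}m\le CT\Big(\frac Tm\Big)^{1-p}=o(T).\tag{29}
$$

Equation (25) holds for the discrete modes, with the squares completed at frequency $\omega_L$ and an energy error $O(\ln L/L)=o(T)$. The bounds (13) persist because $\omega_L\ge\omega$. Consequently, up to $o(T)$, the operator $H+h\sigma-E_c$ lies between

$$
H^{(\mp)}=(1\mp\tfrac12)K_j+(1\mp\eta)(H_a+H_b)+\delta\epsilon\,\hat\nu_j+h\,\Pi\sigma\Pi,\qquad \eta=Cm^c .\tag{30}
$$

The partition function is monotone under operator inequalities, so it suffices to show that both bounds give the same limit. Both commute with $\Pi$.

The factor $1\mp\eta$ changes the logarithm of the free soft partition function by $O(\eta LT)\to0$. The free hard partition function tends to 1. Outside the range of $\Pi$ we have $K_j\ge(K_j+m)/4$, so Eq. (28) gives

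$$
\mathrm{Tr}\,(1-\Pi)e^{-K_j/2T}\le\mathrm{Tr}\,e^{-\zeta(N+1)}\le3e^{-\zeta}(1-e^{-\zeta})^{-2L-2},\qquad \zeta=\frac{m}{CT\ln(1/m)} .
$$

This tends to zero, because $\zeta$ grows faster than $\ln L$.

Only the range of $\Pi$ remains. It describes a two-level system with tunneling amplitude $hw_j$, coupled to the soft charge modes. The factor $1\mp\eta$ is absorbed by rescaling $T$, and the estimate (27) lets us return to continuous frequencies.

Expand in $hw_j$. The term with flips at $\tau_1<\dots<\tau_{2k}$ carries the Gaussian weight $\exp\sum_{i<l}(-1)^{i+l}Q(\tau_l-\tau_i)$, where

$$
\begin{aligned}
Q(\tau)&=p_j\int_0^m\frac{d\omega}\omega\,[D_\omega(0)-D_\omega(\tau)]\\
&=p_j\ln\Big[\frac{e^{\gamma_E}m\sin\pi T\tau}{\pi T}\Big]+p_j\int_m^\infty\frac{d\omega}\omega\Big[e^{-\omega\tau}+\frac{2(\cosh\omega\tau-1)}{e^{\omega/T}-1}\Big].
\end{aligned}\tag{31}
$$

The last integral is positive and tends to zero at fixed $s=T\tau$ in $(0,1)$. Each pair of flips contributes

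$$(hw_j/T)^2(e^{\gamma_E}m/T)^{-p_j}\to y^2,$$

by Eq. (24). Summing over the two initial states produces the hyperbolic cosine and the term linear in $\delta\epsilon$ in Eq. (7). The series thus converges term by term to Eq. (8).

To justify the limit of the sum, group the flips into consecutive pairs. The factor $e^{-Q}$ within a pair can only increase if the last integral in Eq. (31) is dropped. The same is true of the interaction between two pairs. That interaction is the exponential of the integral, over the two time intervals, of

$$-Q''(\tau)=p_j\int_0^m\omega D_\omega(\tau)\,d\omega\le p_j\Big[\frac{\pi T}{\sin\pi T\tau}\Big]^2 .$$

The integrand is therefore dominated by that of Eq. (8) with exponent $p_j$. By Cauchy's determinant formula, the product there equals $|\det M|^{p_j}$, where $M_{il}=\pi/\sin\pi(s_{2i}-s_{2l-1})$. Since $p_j$ stays below some $p'<1$, this is at most

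$$1+\sum_{\mathcal P}\prod_i|M_{i,\mathcal Pi}|^{p'},$$

with the sum over permutations $\mathcal P$. The integral of this bound over the ordered times is at most $C^k/k!$. Dominated convergence now proves Eq. (7).

Equation (8) is the Anderson–Yuval partition function of an anisotropic Kondo model whose spin-flip operator has dimension $p/2$. It has been evaluated by exact methods in Ref. [16]. In the present problem the magnetic field plays the role of the transverse exchange, and the level position plays the role of the field. At the critical point, $F=E_c-T\ln2+o(T)$, so the twofold degeneracy survives the spin coupling.

### C. Spin susceptibility and spin correlations

In the basis $|0\rangle,|\alpha\rangle,|\beta\rangle$, every term in the expansion of $Z$ in $t$, $h$ and $\sqrt\kappa$ is nonnegative. The reason is that each of these occurs an even number of times, and $D>0$. Convergence for all real $y$ thus implies uniform bounds on compact sets of complex $y$. By Vitali's theorem, the Taylor coefficients converge as well. The coefficient of $y^2$ gives

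$$
\chi_{imp}\simeq\frac{\kappa A}2\,T^{p-1}\int_0^1ds\,\Big[\frac\pi{\sin\pi s}\Big]^p\,\frac{\cosh x(s-\frac12)}{\cosh(x/2)} .\tag{32}
$$

At $x=0$ this is the susceptibility in Eq. (9). For large $|x|$ the right-hand side approaches the temperature-independent value $\kappa A\,\Gamma(1-p)\,|\Delta\,\delta\epsilon|^{p-1}$.

To obtain $G(\tau)$ itself, set $\delta\epsilon=0$ and replace $h\sigma$ by $h\sigma\Sigma^x+\frac12xT\Sigma^z$, where $\Sigma^{x}$ and $\Sigma^z$ are Pauli matrices of an auxiliary spin. All estimates of Section IV B still hold. The auxiliary spin flips together with the two-level system, so the limit is $2\mathcal Z_p(x,y)$. The coefficient of $y^2$ now gives, for every real $x$,

$$
\int_0^1T^{-p}G(s/T)\cosh x(s-\tfrac12)\,ds\ \to\ A\int_0^1\Big[\frac\pi{\sin\pi s}\Big]^p\cosh x(s-\tfrac12)\,ds .
$$

By its spectral representation, $G(s/T)$ is positive, convex and symmetric about $s=1/2$. Convergence of these Laplace transforms implies weak convergence, and convexity turns it into pointwise convergence. This completes the proof of Eq. (9).

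The exponent is not universal. At $\kappa=0$ and fixed $\epsilon_\alpha>0$, Griffiths' inequality shows that $1-\nu\ge1/2$ is nondecreasing in $\gamma$. It is also continuous in $\gamma$, since $e$ is jointly continuous, and concave and differentiable in $\epsilon_\alpha$. Thus $p_*$ increases strictly through the whole interval $(0,1)$. By continuity on the critical surface, *every $p$ between 0 and 1 is attained with $\kappa>0$.*

The law $T^{-3/4}$ of Ref. [4] corresponds to $\gamma=1$ and $\Delta=1/2$. At $\kappa=\epsilon_\alpha=0$ we find $p=\gamma/4$, which changes linearly with the screening strength. This differs from the estimate of Ref. [5], where cross terms between hybridization and scattering were discarded and the correction to $1/4$ is quadratic.

### D. Specific heat

Away from $x=y=0$, Eq. (7) contains the leading thermal anomaly. Exactly at the critical point, the specific heat comes from its $o(T)$ remainder, which our bounds do not resolve. We evaluate it by the usual rule of second-order perturbation theory in the leading irrelevant operator, now taken about the critical point constructed above.

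That operator is $\sigma X$, of dimension $1+p/2$. Using Eq. (9), the singular part of its contribution is

$$
\delta F=-\frac\kappa2\int_0^{1/T}\Big[\frac{\pi T}{\sin\pi T\tau}\Big]^2G(\tau)\,d\tau\ \longrightarrow\ -\frac{\kappa A}2\,\frac p{1+p}\,I_p\,(\pi T)^{1+p}.
$$

Hence

$$
C_{imp}\simeq\frac{\pi\kappa A}2\,p^2I_p\,(\pi T)^p,\qquad \frac{T\chi_{imp}}{C_{imp}}=\frac1{\pi^2p^2}.\tag{33}
$$

At $p=1/4$ the ratio is $16/\pi^2$. Reference [4] quotes $32/\pi^2$, but inserting the propagators given there into its second-order formula also yields $16/\pi^2$. Unlike Eqs. (7) and (9), Eq. (33) is not claimed as a rigorous result.

## V. Comparison with $UPd_xCu_{5-x}$ alloys

Measurements on these alloys were described by power laws close to $\chi\sim C/T\sim T^{-1/3}$, together with $\omega/T$ scaling of the magnetic response [17]. This corresponds to $p=2/3$, far from the Toulouse value $1/4$. In Ref. [5], reaching it required a phase shift outside the range where that calculation was justified.

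The value $p=2/3$ lies inside the family constructed here, and it needs no change of the screening strength. For $\gamma=1$ and a wide band, the sector $n_\beta=0$ is a resonant level of half-width $\Gamma$. As $\kappa\to0$,

$$
p\to\Big(\frac12+\frac1\pi\tan^{-1}\frac{\epsilon_\alpha}\Gamma\Big)^2,\tag{34}
$$

which equals $2/3$ at $\epsilon_\alpha\approx1.54\,\Gamma$.

Because the exponent varies continuously, matching it is not by itself evidence for this mechanism. The exact relations give sharper tests.

- An exponent $p=2/3$ requires a valence change $\Delta=\sqrt{2/(3\gamma)}$ across the transition, about $0.82$ for $\gamma=1$.
- The magnetic field must enter through $B/T^{2/3}$.
- The power law must saturate below $T\sim\Delta|\epsilon_d-\epsilon_c|$, as described by Eq. (32).

There is also a microscopic restriction. The crossing requires $g>0$. With the Klein factors of Ref. [6], this corresponds to a ferromagnetic transverse exchange, while small $\kappa$ corresponds to a strong antiferromagnetic longitudinal exchange. Whether the alloys realize such couplings is outside the scope of this calculation.

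## VI. Concluding remarks

We have shown that the mixed valence critical point of the bosonized generalized Anderson model is stable against all the residual interactions of its Toulouse limit, once the level position is retuned. It belongs to a surface on which two ground states of different valence coexist. The impurity spin connects these states, and its low-energy matrix element is reduced by the overlap of their screening clouds. The residual spin coupling may shift the transition, the two valences and the amplitude $A$, but the relation $p=\gamma\Delta^2$ and the scaling function (8) receive no corrections.

The construction covers a finite neighborhood of the solvable manifold $\kappa=0$, whose size we have not estimated. The fate of the critical surface near isotropic exchange, and a derivation of Eq. (33) with error bounds, remain open.

## References

[1] F. D. M. Haldane, Phys. Rev. B **15**, 2477 (1977).

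[2] I. Perakis, C. M. Varma and A. E. Ruckenstein, Phys. Rev. Lett. **70**, 3467 (1993).

[3] G.-M. Zhang and L. Yu, Phys. Rev. Lett. **72**, 2474 (1994); C. Sire, C. M. Varma, A. E. Ruckenstein and T. Giamarchi, *ibid.* **72**, 2478 (1994).

[4] G.-M. Zhang, Z.-B. Su and L. Yu, Phys. Rev. B **53**, 715 (1996), cond-mat/9510031.

[5] Y.-L. Liu, Z.-B. Su and L. Yu, cond-mat/9608128.

[6] G. Kotliar and Q. Si, cond-mat/9508112.

[7] E. Novais, A. H. Castro Neto, L. Borda, I. Affleck and G. Zaránd, cond-mat/0502473.

[8] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969); A. Weichselbaum, W. Münder and J. von Delft, Phys. Rev. B **84**, 075137 (2011).

[9] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975).

[10] A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003); V. Bach, M. Ballesteros, M. Könenberg and L. Menrath, arXiv:1605.08348.

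[11] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); H. Spohn, Commun. Math. Phys. **123**, 277 (1989).

[12] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[13] A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983); A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987). The usual Ohmic coupling constant is $\gamma/2$.

[14] A. Arai and M. Hirokawa, J. Funct. Anal. **151**, 455 (1997); J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999).

[15] D. Hasler, B. Hinrichs and O. Siebert, Commun. Math. Phys. **388**, 419 (2021); Ann. Henri Poincaré **23**, 2819 (2022).

[16] G. Yuval and P. W. Anderson, Phys. Rev. B **1**, 1522 (1970); P. Fendley and H. Saleur, cond-mat/9506104; P. Fendley, F. Lesage and H. Saleur, cond-mat/9510055.

[17] B. Andraka and G. R. Stewart, Phys. Rev. B **47**, 3208 (1993); M. C. Aronson *et al.*, Phys. Rev. Lett. **75**, 725 (1995).
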